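\documentclass{article}

\usepackage{amsmath,amssymb}

\def\imp{\rightarrow}
\def\seq{\vdash}
\def\pseq{\vdash_{0}}
\def\tower{\mbox{\sc Tower}}
\def\Link{\mathit{Link}}
\def\First{\mathit{First}}
\def\Last{\mathit{Last}}
\def\Eq{\mathit{Eq}}
\def\Next{\mathit{Next}}
\def\Step{\mathit{Step}}
\def\Cong{\mathit{Cong}}
\def\Stop{\mathit{Stop}}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]

\newenvironment{example}{\medskip\noindent{\em Example.}}{\medskip}
\newenvironment{remark}{\medskip\noindent{\em Remark.}}{\medskip}
\newenvironment{proof}{\noindent{\em Proof.}}{$\Box$\medskip}

\begin{document}
\title{Guards, brackets and the decision problem for\\
intuitionistic predicate logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the guarded fragment of intuitionistic predicate logic
is undecidable, and that it is decidable, and \tower-complete, when no
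disjunction occurs negatively. Only the quantifiers that get
instantiated need a guard, so the decidable class contains both the
positive fragment of minimal predicate logic and a translation of the
classical guarded fragment without equality. The idea of the decision
procedure is to replace nested brackets by interpolants, which range
over a finite set. As a consequence, we determine all the decidable
classes defined by the signs of nested quantifiers. There are exactly
two maximal ones in minimal logic, and exactly two in intuitionistic
logic.
\end{abstract}

\section*{Introduction}

A cut-free proof treats a quantifier in one of two ways. A positive
universal or a negative existential quantifier introduces an
eigenvariable, and is called {\em strong}. The other quantifiers are
instantiated, and are called {\em weak}.

When all the quantifiers of a function-free formula are weak, proof
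search creates no variable and the problem is propositional. When they
are all strong, the formula is called {\em positive}. Proof search may
then create infinitely many variables, but Mints \cite{Mints} showed
that provability is still decidable. For minimal logic, Dowek and
Jiang \cite{DJ} gave another proof, in which old eigenvariables are
bound in the context by brackets. Their search terminates because the
nesting of brackets is bounded. They left open how general this
mechanism is.

When both kinds of quantifiers are present, most known results are
negative. Schubert, Urzyczyn and Zdanowski \cite{SUZ} proved that
minimal logic is undecidable even if no quantifier is in the scope of
one of the other kind. The two-variable fragment of intuitionistic
logic is undecidable \cite{KKZ}, even with one unary predicate
\cite{RS}. In classical logic, on the other hand, we know a large
decidable class with unrestricted alternation, the guarded fragment
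\cite{ANB,Graedel}, and we know exactly which quantifier prefixes are
decidable \cite{BGG}. The purpose of this paper is to obtain the
intuitionistic counterparts of these two results.

To see the difficulty, let $H$ be the formula
$$\forall x~((\forall y~((P(x) \imp P(y)) \imp Q(y))) \imp Q(x))$$
and let us search for a proof of
$H \imp \forall x~(P(x) \imp Q(x))$. The search reaches the sequents
$$\cfrac{\cfrac{\cfrac{\ldots}
{H, P(x_0), P(x_0) \imp P(x_1), P(x_1) \imp P(x_2) \seq Q(x_2)}}
{H, P(x_0), P(x_0) \imp P(x_1) \seq Q(x_1)}}
{H, P(x_0) \seq Q(x_0)}$$
Each eigenvariable is substituted for $x$ and produces the next one.
Binding the old variables gives items such as
$$[\,[P(x_0), P(x_0) \imp P(x_1)]_{x_0},~P(x_1) \imp P(x_2)\,]_{x_1}$$
whose depth grows forever. Yet all that this item says about its free
variable is $P(x_2)$. If we replace it by this formula, the initial
sequent comes back, up to renaming.

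Such a replacement is always possible, provided that the quantifiers
are guarded and that no disjunction has to be eliminated. Guards keep
bounded the number of variables that a bracket shares with the rest of
the sequent. Interpolation replaces the bracket by a propositional
combination of formul\ae\ on these variables. The interpolant contains
only conjunctions and implications, and by Diego's theorem
\cite{Diego} there are finitely many such combinations up to
equivalence.

We obtain this way our first result: provability of guarded
formul\ae\ without negative disjunction is decidable (Proposition
\ref{decidable}). It is complete for the class \tower\ of
\cite{Schmitz}, already in monadic minimal logic (Proposition
\ref{hard}). The second result is that the restriction on disjunction
is necessary: the guarded fragment of intuitionistic logic is
undecidable, even with two variables (Proposition \ref{undecidable}).

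The third result is a classification. Intuitionistic formul\ae\ have
no prenex forms, but along each branch of a formula we can read a word
of signs, $+$ for a strong quantifier and $-$ for a weak one. Every
set of such words that is closed under subwords defines a class of
formul\ae. Proposition \ref{classification} tells which of these
classes are decidable.

\begin{center}
\begin{tabular}{l|l|l}
 & decidable if included in & undecidable if containing\\
\hline
minimal logic & ${-}^{*}$ \ or \ ${+}^{*} \cup {-}{+}^{*}$ &
$\{{+}{-}\}$ or $\{{-}{-},{+}\}$\\
intuitionistic logic & ${-}^{*}$ \ or \ ${+}^{*} \cup \{{-}\}$ &
$\{{+}{-}\}$, $\{{-}{-},{+}\}$ or $\{{-}{+}\}$
\end{tabular}
\end{center}

\noindent
In each line the two cases are exhaustive. The words ${-}^{*}$ and
${-}{+}^{*}$ correspond to the classes of Bernays--Sch\"onfinkel and
of Ackermann. Thus Ackermann's class is decidable in minimal logic and
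not in intuitionistic logic, and G\"odel's class ${-}{-}{+}^{*}$ is
decidable in neither.

The closest earlier classifications are the study of the Mints
hierarchy in \cite{SUZ}, which counts alternations and not single
quantifiers, and Orevkov's work on prefixes interleaved with double
negations \cite{Orevkov65,Orevkov76}, which includes the
undecidability of the class $\neg\neg\forall\exists$. Lower bounds for
the positive fragment are given in \cite{SUW}, by reading proof search
as the run of an automaton, as we do in Proposition \ref{hard}.

Several of our tools are borrowed. Brackets, and their reading as
existential quantifiers, come from \cite{DJ}. The elimination of
quantifiers by interpolants goes back to Pitts \cite{Pitts}. Our
guardedness condition is modeled on clique-guarded negation
\cite{BCS}, and Proposition \ref{clauses} adapts the classical
decomposition of conjunctive queries along a tree \cite{BGO}. Naming
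the worlds of a Kripke frame by formul\ae\ is a standard method for
proving undecidability, due to Shehtman and Chagrov, see \cite{CZ}.

\section{Guarded formul\ae}

{\em Terms} are variables and constants. There are no other function
symbols and there is no equality. Formul\ae\ are built from atoms with
$\bot$, $\wedge$, $\vee$, $\imp$, $\forall$ and $\exists$, and are
identified modulo $\alpha$-equivalence. Those that use only $\imp$ and
$\forall$ form {\em minimal predicate logic}. {\em Provable} means
intuitionistically provable. By cut elimination, a provable formula of
minimal logic has a proof in minimal logic.

\begin{definition}[Signs and patterns]
An occurrence in a formula is {\em positive} if it lies on the left of
an even number of implications, and {\em negative} otherwise. Positive
occurrences of $\forall$ and negative occurrences of $\exists$ are
{\em strong} and have the sign $+$. The other quantifier occurrences
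are {\em weak} and have the sign $-$.

The {\em patterns} of a formula are the words of signs read along the
branches of its tree, from the root to a leaf.
\end{definition}

\begin{definition}[Guarded blocks]
A {\em block} is a formula of one of the forms
$$\exists \overline{x}~(A_1 \wedge ... \wedge A_n) \quad (n \geq 1)
\qquad\qquad
\forall \overline{x}~(A_1 \imp ... \imp A_n \imp A_0) \quad (n \geq 0)$$
where $\overline{x}$ is a non empty list of variables. The $A_i$,
including $A_0$, are its {\em components}. The atomic formul\ae\ among
$A_1, ..., A_n$ are its {\em guards}.

The block is {\em guarded} if any two distinct variables that are free
in the same component are both free in the block, or occur together in
a guard.
\end{definition}

\begin{definition}[Guarded formul\ae]
\label{guarded}
{\em Goals} $A$ and {\em hypotheses} $N$ are given by
$$\begin{array}{lcl}
A & = & P(\overline{t})~|~\bot~|~A \wedge A~|~A \vee A~|~N \imp A~|~
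\forall x~A~|~\exists \overline{x}~(A \wedge ... \wedge A)\\
N & = & P(\overline{t})~|~\bot~|~N \wedge N~|~N \vee N~|~A \imp N~|~
\exists x~N~|~\forall \overline{x}~(A \imp ... \imp A \imp N)
\end{array}$$
where the last construction of each line must be a guarded block. A
{\em guarded formula} is a closed goal.
\end{definition}

A guarded formula has no negative disjunction exactly when the
construction $N \vee N$ is not used.

\begin{example}
Strong quantifiers are not constrained, so every closed positive
formula is guarded. A closed block with a single bound variable is
guarded, so the formula $H \imp \forall x~(P(x) \imp Q(x))$ above is
guarded. The hypothesis
$\forall x \forall y \forall z~(R(x,y) \imp R(y,z) \imp P(x))$ is
allowed, but the transitivity of $R$ is not.
\end{example}

\begin{remark}
In the guarded fragment of \cite{ANB}, all quantifiers have the form
$\forall \overline{x}~(G \imp A)$ or
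$\exists \overline{x}~(G \wedge A)$, where the atom $G$ contains the
free variables of $A$. Its equality-free sentences are guarded in our
sense. So are their G\"odel--Gentzen translations, if we put no double
negation on the guards. This omission is harmless, because $G \imp B$
and $\neg\neg G \imp B$ are equivalent when $B$ is equivalent to
$\neg\neg B$. These translations contain no disjunction.
\end{remark}

Until the end of the proof of Proposition \ref{decidable}, $E$ is a
guarded formula without negative disjunction, and $k$ is its number of
symbols. We keep in the language the constants of $E$ and one more.

We fix a parse of $E$ in the grammar of Definition \ref{guarded}. The
goals and hypotheses at the nodes of this parse are the {\em pieces}
of $E$. In particular, the immediate pieces of a block are its
components. An {\em instance} is either $\bot$ or a formula obtained
by substituting terms for the free variables of a piece. From now on,
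a {\em block} of $E$ is a piece formed by the last construction of one
of the two lines.

\begin{definition}[Clauses]
To each block $B$ of $E$ we associate a list of {\em premises} and a
{\em conclusion}.
\begin{itemize}
\item If $B = \exists \overline{x}~(A_1 \wedge ... \wedge A_n)$, the
premises are $A_1, ..., A_n$ and the conclusion is $B$.
\item If $B = \forall \overline{x}~(A_1 \imp ... \imp A_n \imp A_0)$,
the premises are $B, A_1, ..., A_n$ and the conclusion is $A_0$.
\end{itemize}
A {\em clause} $(C_1, ..., C_m; C_0)$ is obtained by applying the same
substitution to these premises and to this conclusion.
\end{definition}

In a clause, all the $C_i$ are instances, $1 \leq m \leq k$, and
$C_1 \imp ... \imp C_m \imp C_0$ is provable.

\section{FB: a calculus with flat brackets}

In the calculus FB, brackets contain a bounded number of formul\ae\
and are never nested. They serve as the atoms of a propositional
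language.

\begin{definition}[Brackets and combinations]
A {\em bracket} is an expression $[\Sigma]_V$, where $\Sigma$ is a non
empty multiset of at most $k$ instances and $V \subseteq FV(\Sigma)$.
Its free variables are those of $FV(\Sigma) \setminus V$, and brackets
are identified modulo renaming of the variables of $V$. We omit $V$
when it is empty.

A {\em combination} is an expression built from brackets with $\top$,
$\wedge$ and $\imp$. Its {\em meaning} is the formula obtained by
reading each $[\Sigma]_V$ as $\exists V \bigwedge \Sigma$.
\end{definition}

We write $\Gamma \pseq D$ when the combination $D$ follows from the
set of combinations $\Gamma$ in intuitionistic propositional logic,
distinct brackets being treated as unrelated atoms. This relation is
decidable for finite $\Gamma$.

\begin{definition}[FB, a calculus with flat brackets]
The axioms are the combinations of the following forms.
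\begin{enumerate}
\item $[A] \imp [B] \imp [A \wedge B]$, \quad
$[A \wedge B] \imp [A]$, \quad $[A \wedge B] \imp [B]$.
\item $[A] \imp [A \vee B]$, \quad $[B] \imp [A \vee B]$.
\item $([A] \imp [B]) \imp [A \imp B]$, \quad
$[A \imp B] \imp [A] \imp [B]$.
\item $[\bot] \imp [A]$.
\item $[\Sigma]_V \imp [\Sigma']_{V'} \imp [\Sigma, \Sigma']_{V \cup V'}$,
if $V \cap FV(\Sigma') = V' \cap FV(\Sigma) = \emptyset$.
\item $[\Sigma]_V \imp [\Sigma]_{V \cup \{y\}}$.
\item $[C_1, ..., C_m]_V \imp [C_0]$, if $(C_1, ..., C_m; C_0)$ is a
clause and $V \cap FV(C_0) = \emptyset$.
\end{enumerate}
The rules are
$$\frac{D_1 \quad ... \quad D_r}{D}~\mbox{Prop}
\qquad\qquad
\frac{D \imp [A]}{D \imp [\forall y~A]}~\forall
\qquad\qquad
\frac{[N] \imp D}{[\exists y~N] \imp D}~\exists$$
where $D_1, ..., D_r \pseq D$ in the first rule, and $y$ is not free
in $D$ in the two others.

Each axiom, and each application of a rule, must involve at most $k$
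free variables in all.
\end{definition}

\begin{example}
Suppose that the hypothesis $K = \forall z~(P(z) \imp Q(z))$ and the
goal $\forall y~((P(x) \imp P(y)) \imp Q(y))$ are pieces of $E$.
Axioms 5 and 7 give $[K] \imp [P(y)] \imp [Q(y)]$. With axioms 3 we
get
$$[K] \wedge [P(x)] \imp [(P(x) \imp P(y)) \imp Q(y)]$$
The combination on the left does not mention $y$, so the rule
$\forall$ applies.
\end{example}

We need two known properties of $\pseq$. The first is interpolation
for this fragment, see \cite{Renardel}. The second is Diego's theorem
\cite{Diego}. We recall their proofs, as we need an explicit bound in
the second.

\begin{proposition}[Interpolation]
\label{interpolation}
If $\Gamma_1, \Gamma_2 \pseq D$, there is a combination $I$ such that
$\Gamma_1 \pseq I$ and $\Gamma_2, I \pseq D$, and each bracket of $I$
occurs both in $\Gamma_1$ and in $\Gamma_2, D$.
\end{proposition}

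\begin{proof}
By induction on a cut-free derivation. For an axiom on a bracket of
$\Gamma_1$ we take this bracket, and for the other axioms we take
$\top$. Rules with one premise keep the interpolant. For the right
rule of conjunction, and for the left rule on an implication of
$\Gamma_2$, we take the conjunction of the two interpolants. For the
left rule on an implication $D_1 \imp D_2$ of $\Gamma_1$, the
induction hypothesis, with the two sides exchanged, gives $I_1$ such
that $\Gamma_2 \pseq I_1$ and $\Gamma_1, I_1 \pseq D_1$. It also gives
$I_2$ such that $\Gamma_1, D_2 \pseq I_2$ and $\Gamma_2, I_2 \pseq D$.
We take $I_1 \imp I_2$.
\end{proof}

\begin{proposition}[Finiteness]
\label{finite}
Let $t_0 = 0$ and $t_{d+1} = 2^{b + t_d}$. The combinations of $b$
given brackets fall into at most $2^{t_b}$ classes for
$\pseq$-equivalence. A representative of each class can be computed in
time elementary in $t_b$.
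\end{proposition}

\begin{proof}
In a finite propositional Kripke model $M$, call a world
{\em critical} if it is maximal among the worlds that do not force one
given atom. Let $M'$ be the submodel of critical worlds. We show, by
induction on $D$, that $w$ forces $D$ in $M$ if and only if all
critical $w' \geq w$ force $D$ in $M'$. For a critical $w$, this means
that $M$ and $M'$ agree on $D$ at $w$.

Only the case $D = D_1 \imp D_2$ needs an argument. If $w$ forces $D$,
so do the critical worlds above it in $M'$, since the two models agree
there on $D_1$ and $D_2$. Otherwise, some $w_1 \geq w$ forces $D_1$
and not $D_2$. By the induction hypothesis, some critical
$w' \geq w_1$ forces $D_1$ and not $D_2$ in $M'$.

The worlds of a chain of $M'$ are critical for distinct atoms, so
chains of $M'$ have at most $b$ elements. Hence two combinations are
equivalent as soon as they agree on the finite models of height at
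most $b$. In such a model, define the {\em type} of a world as the
pair formed by its set of atoms and the set of types of the worlds
strictly above it. There are at most $t_d$ types of height at most
$d$, and the type of a world determines the combinations that it
forces. The bound follows.

To compute representatives, we start from $\top$ and the atoms, and
add conjunctions and implications as long as they give new classes.
\end{proof}

\section{Equivalence}

We now prove that $E$ is provable if and only if $[E]$ is derivable in
FB. One direction is immediate.

\begin{proposition}[Soundness]
\label{soundness}
The meaning of a derivable combination is provable.
\end{proposition}

\begin{proof}
The meanings of the axioms are provable, and the rules preserve
provability.
\end{proof}

For the converse, we build a Kripke model. Each world carries a graph
that records which variables have been visible at the same time.

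\begin{definition}[Scaffolds]
A {\em scaffold} $G$ is a graph whose vertices are variables, with a
linear order on the vertices, such that the earlier neighbors of each
vertex are pairwise adjacent and fewer than $k$. We require that
infinitely many variables are not vertices.

A {\em clique} is a set, possibly empty, of pairwise adjacent
vertices. A formula or a combination is {\em local} if its free
variables form a clique.
\end{definition}

Considering the last vertex of a finite clique, we see that cliques
have at most $k$ elements. So the bound on free variables in FB never
prevents us from reasoning inside a clique. The next proposition is a
form of Dirac's lemma on chordal graphs \cite{Dirac}.

\begin{proposition}
\label{dirac}
Let $U$ be a finite set of vertices of a scaffold, and $Z$ a clique
strictly included in $U$. There is a vertex $y$ in $U \setminus Z$
whose neighbors in $U$ form a clique.
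\end{proposition}

\begin{proof}
By induction on the size of $U$. Let $z$ be the last vertex of $U$ and
$Z'$ the clique of its neighbors in $U$. If $z \notin Z$, we take
$y = z$. If $Z' = U \setminus \{z\}$, then $U$ is a clique and any
vertex of $U \setminus Z$ will do. In the remaining case, the
induction hypothesis for $U \setminus \{z\}$ and $Z'$ gives a vertex
$y$ that is not adjacent to $z$. Its neighbors in $U$ are thus its
neighbors in $U \setminus \{z\}$, and $y \notin Z$ because
$Z \subseteq Z' \cup \{z\}$.
\end{proof}

\begin{definition}[States and worlds]
A {\em state} is a pair $(G, \Gamma)$, where $G$ is a scaffold and
$\Gamma$ is a set of local combinations that contains all the
derivable local combinations. Its {\em domain} is formed by the
constants and the vertices of $G$. A state $(G', \Gamma')$
{\em extends} $(G, \Gamma)$ if $G$ is an induced ordered subgraph of
$G'$ and $\Gamma \subseteq \Gamma'$.

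A {\em world} is a state such that
\begin{itemize}
\item if $D$ is local and $\Gamma \pseq D$, then $D \in \Gamma$,
\item $[\bot] \notin \Gamma$,
\item if $\exists y~N$ is an instance of a hypothesis and
$[\exists y~N] \in \Gamma$, then $[(t/y)N] \in \Gamma$ for some $t$ in
the domain.
\end{itemize}
\end{definition}

Let $(G, \Gamma)$ be a state, $X$ a clique with fewer than $k$
elements, and $y$ a variable that is not a vertex. To {\em attach} $y$
to $X$, we add $y$ to $G$ as its last vertex, adjacent exactly to the
elements of $X$, and we add to $\Gamma$ the set $\Delta$ of derivable
combinations with free variables in $X \cup \{y\}$. The result is a
state, since the new cliques are included in $X \cup \{y\}$. Note that
an instance always has fewer than $k$ free variables.

The next proposition is the place where a bracket is replaced by an
interpolant.

\begin{proposition}[Fresh variables]
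\label{fresh}
With the notations above,
\begin{enumerate}
\item if $\forall y~A$ is an instance of a goal, with free variables
in $X$, and $\Gamma, \Delta \pseq [A]$, then
$\Gamma \pseq [\forall y~A]$,
\item if $\exists y~N$ is an instance of a hypothesis, with free
variables in $X$, $D$ is local in $G$, $\Gamma \pseq [\exists y~N]$
and $\Gamma, \Delta, [N] \pseq D$, then $\Gamma \pseq D$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first case, Proposition \ref{interpolation} gives $I$ such that
$\Gamma \pseq I$ and $\Delta, I \pseq [A]$. The free variables of $I$
are vertices of $G$ and belong to $X \cup \{y\}$, so they belong to
$X$. The rule Prop derives $I \imp [A]$ and the rule $\forall$ derives
$I \imp [\forall y~A]$. This combination is local in $G$, so it
belongs to $\Gamma$.

In the second case, we get $I$ such that $\Delta, [N] \pseq I$ and
$\Gamma, I \pseq D$, again with free variables in $X$. The rules Prop
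and $\exists$ derive $[\exists y~N] \imp I$, which therefore belongs
to $\Gamma$.
\end{proof}

\begin{proposition}[Saturation]
\label{saturation}
Let $(G, \Gamma)$ be a state and $A$ a local instance such that
$\Gamma \not\pseq [A]$. Then $(G, \Gamma)$ extends to a world that
does not contain $[A]$.
\end{proposition}

\begin{proof}
We build an increasing sequence of states. At each step, we consider a
local instance $\exists y~N$ of a hypothesis such that $[\exists y~N]$
follows from the current set, if there is one. We rename $y$ to a
fresh variable, attach it to $FV(\exists y~N)$ and add $[N]$. By
Proposition \ref{fresh}, $[A]$ still does not follow. There are
countably many instances, so we can arrange that each one that becomes
eligible is eventually treated, and that infinitely many variables
remain unused.

The union of the sequence is a state, from which $[A]$ does not
follow. We add to it all its local consequences. The result does not
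contain $[\bot]$, because of axiom 4, so it is a world.
\end{proof}

A clause may involve variables that do not form a clique. Brackets
allow us to apply it nevertheless, one clique at a time.

\begin{proposition}[Clauses]
\label{clauses}
Let $(G, \Gamma)$ be a world and $(C_1, ..., C_m; C_0)$ a clause. If
$[C_1], ..., [C_m]$ belong to $\Gamma$ and $C_0$ is local, then
$[C_0]$ belongs to $\Gamma$.
\end{proposition}

\begin{proof}
Let $Z = FV(C_0)$. We maintain a list of brackets
$[\Sigma_1]_{V_1}, ..., [\Sigma_r]_{V_r}$ of $\Gamma$ such that
$\Sigma_1, ..., \Sigma_r$ is a partition of $C_1, ..., C_m$, and each
$V_i$ is disjoint from $Z$ and from $FV(\Sigma_j)$ for $j \neq i$. The
initial list is $[C_1], ..., [C_m]$. Let $U$ be the union of $Z$ and
of the sets of free variables of the brackets of the list.

If $U \neq Z$, let $y$ be given by Proposition \ref{dirac}, and let
$Y$ be the clique formed by $y$ and its neighbors in $U$. The brackets
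of the list in which $y$ is free are local, so their free variables
belong to $Y$. We merge them with axiom 5, and bind $y$ with axiom 6.
These axioms are local, so the new bracket belongs to $\Gamma$. For
any other bracket $[\Sigma_j]_{V_j}$ of the list, $y$ is not one of
its free variables and, by the invariant, is not in $V_j$. Thus
$y \notin FV(\Sigma_j)$. The invariant is preserved and $U$ decreases.

When $U = Z$, we merge all the brackets with axiom 5, inside the
clique $Z$, and conclude with axiom 7.
\end{proof}

The worlds, ordered by extension and equipped with their domains, form
a Kripke frame. Each element of a domain denotes itself, and an atom
$P(\overline{t})$ is forced at $(G, \Gamma)$ when it is an instance
and $[P(\overline{t})] \in \Gamma$. In particular, forced atoms are
local.

\begin{proposition}
\label{truth}
Let $C$ be a piece of $E$, $w = (G, \Gamma)$ a world, and $\theta$ a
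substitution such that $\theta C$ is local.
\begin{itemize}
\item If $C$ is a hypothesis and $[\theta C] \in \Gamma$, then $w$
forces $\theta C$.
\item If $C$ is a goal and $w$ forces $\theta C$, then
$[\theta C] \in \Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
By induction on $C$, for all $w$ and $\theta$. Note that a local
formula remains local in all extensions of $w$.

\begin{itemize}
\item If $C$ is an atom or $\bot$, we use the definitions. If it is a
conjunction or a disjunction, we use axioms 1 and 2. By assumption, a
disjunction is a goal.

\item Let $C$ be a hypothesis $A \imp N$, with $[\theta C] \in \Gamma$.
A world above $w$ that forces $\theta A$ contains $[\theta A]$, hence
$[\theta N]$ by axiom 3, and so forces $\theta N$.

\item Let $C$ be a goal $N \imp A$, with $[\theta C] \notin \Gamma$.
By axiom 3, $\Gamma, [\theta N] \not\pseq [\theta A]$. Proposition
\ref{saturation} gives a world above $w$ that contains $[\theta N]$
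and not $[\theta A]$. This world forces $\theta N$ and not $\theta A$.

\item If $C$ is a hypothesis $\exists y~N$, we use the witness
required in the definition of a world.

\item Let $C$ be a goal $\forall y~A$, with $[\theta C] \notin \Gamma$.
We choose $y$ fresh, let $\theta$ fix it, and attach it to
$FV(\theta C)$. By Proposition \ref{fresh}, $[\theta A]$ does not
follow from the new state. Proposition \ref{saturation} gives a world
above $w$ that does not contain $[\theta A]$, and so does not force
$\theta A$.

\item Let $C$ be a block
$\exists \overline{x}~(A_1 \wedge ... \wedge A_n)$ such that $w$
forces $\theta C$. Extend $\theta$ to $\overline{x}$ so that $w$
forces all the $\theta A_i$. Two distinct free variables of
$\theta A_i$ are the images of two distinct free variables of $A_i$.
As $C$ is guarded, they are both free in $\theta C$, which is local,
or they both occur in the image of a guard, which is forced and hence
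local. In both cases they are adjacent. So each $\theta A_i$ is local.
By the induction hypothesis $[\theta A_i] \in \Gamma$, and by
Proposition \ref{clauses}, $[\theta C] \in \Gamma$.

\item Let $C$ be a block
$\forall \overline{x}~(A_1 \imp ... \imp A_n \imp N)$ with
$[\theta C] \in \Gamma$. Consider a world $w'$ above $w$, and an
extension of $\theta$ to $\overline{x}$, with values in the domain of
$w'$, such that $w'$ forces all the $\theta A_i$. As in the previous
case, the $\theta A_i$ and $\theta N$ are local in $w'$. So $w'$
contains $[\theta C]$ and the $[\theta A_i]$. By Proposition
\ref{clauses} it contains $[\theta N]$, and thus forces $\theta N$.
\end{itemize}
\end{proof}

\begin{proposition}[Completeness]
\label{completeness}
If $E$ is provable, then $[E]$ is derivable in FB.
\end{proposition}

\begin{proof}
Consider the state formed by the empty scaffold and the set $\Gamma$
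of closed derivable combinations. If $[E]$ is not derivable, then
$\Gamma \not\pseq [E]$, because of the rule Prop. By Propositions
\ref{saturation} and \ref{truth}, some world does not force $E$.
\end{proof}

\section{Decidability}

The class \tower\ consists of the problems decidable in time bounded
by a tower of exponentials whose height is elementary in the size of
the input. Hardness is meant for elementary reductions \cite{Schmitz}.

\begin{proposition}[Decidability]
\label{decidable}
Provability of guarded formul\ae\ without negative disjunction is
decidable, and belongs to \tower.
\end{proposition}

\begin{proof}
We find a parse of $E$ by exhaustive search. By Propositions
\ref{soundness} and \ref{completeness}, it remains to decide whether
$[E]$ is derivable.

Fix a set $W$ of $k$ variables, and say that an expression is
{\em over} $W$ if its free variables are in $W$. A derivable
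combination over $W$ has a derivation entirely over $W$. Indeed, the
last rule involves at most $k$ variables, so a permutation of
variables brings its premises over $W$ without changing its
conclusion, and we conclude by induction on the height.

A bracket contains at most $k$ instances, each with at most $k$ free
variables. Hence the number $b$ of brackets over $W$ is at most
exponential in a polynomial of $k$. For each $y$ in $W$, Proposition
\ref{finite} gives a finite set $R_y$ of representatives of the
combinations over $W \setminus \{y\}$. Let $S$ be the least set that
contains the axioms over $W$ and is such that, for all $y$ in $W$, all
$D$ in $R_y$ and all brackets over $W$ of the forms below,
\begin{itemize}
\item if $S \pseq D \imp [A]$, then $D \imp [\forall y~A]$ belongs to
$S$,
\item if $S \pseq [N] \imp D$, then $[\exists y~N] \imp D$ belongs to
$S$.
\end{itemize}
The elements of $S$ are derivable. Conversely, by induction on
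derivations over $W$, every derivable combination over $W$ follows
from $S$. So $[E]$ is derivable if and only if $S \pseq [E]$.

The set $S$ is included in an explicit finite set, and is computed by
iteration in time elementary in $t_b$. This number is bounded by a
tower of exponentials of height linear in $b$.
\end{proof}

This bound cannot be made elementary, even for the simplest mixing of
the two signs.

\begin{proposition}[Hardness]
\label{hard}
Provability is \tower-hard for the closed formul\ae\ of minimal logic
that have two variables, predicates of arity at most one, and whose
patterns are subwords of ${-}{+}$. These formul\ae\ are guarded.
\end{proposition}

\begin{proof}
The equivalence of star-free expressions is \tower-hard
\cite{Stockmeyer,Schmitz}. As these expressions translate to
first-order logic, so is the satisfiability of first-order sentences
in non empty finite words. We may assume that the sentence is
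$\varphi = {\sf Q}_1 z_1 ... {\sf Q}_m z_m~\psi$, where $\psi$ is
built with $\wedge$ and $\vee$ from atoms $a(z_i)$, for letters $a$,
$z_i \leq z_j$ and $z_i < z_j$.

The search for a proof will write a word, and then evaluate $\varphi$
by putting marks on it. We use unary predicates $\First$, $\Last$,
$B$, $M_i$, $L_i$, $U_i$ and one for each letter. We use nullary
predicates $q_0, ..., q_m$ and $r_\chi$ for each subformula $\chi$ of
$\psi$, and we write $q_{m+1}$ for $r_\psi$. Let $\Link(x,y)$ be the
list of formul\ae
$$\begin{array}{ll}
L_i(x) \imp L_i(y) & \mbox{for each $i$,}\\
L_i(x) \imp M_j(y) \imp r_{z_i < z_j} &
\mbox{for each atom $z_i < z_j$ of $\psi$,}\\
(M_i(y) \imp q_{i+1}) \imp U_i(x) \imp U_i(y) &
\mbox{if ${\sf Q}_i = \forall$.}
\end{array}$$
A list on the left of an arrow stands for successive premises. Let
$\Theta$ be the following list, where $a$ ranges over the letters and
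the indices of $r$ over the subformul\ae\ of $\psi$.
$$\begin{array}{ll}
(\forall x~(\First(x) \imp a(x) \imp B(x))) \imp q_0\\
\forall x~((\forall y~(\Link(x,y) \imp a(y) \imp B(y))) \imp B(x))\\
\forall x~((\Last(x) \imp q_1) \imp B(x))\\[1ex]
\forall x~(a(x) \imp (M_i(x) \imp q_{i+1}) \imp q_i) &
\mbox{if ${\sf Q}_i = \exists$}\\
\forall x~(\Last(x) \imp U_i(x) \imp q_i) &
\mbox{if ${\sf Q}_i = \forall$}\\
\forall x~(\First(x) \imp (M_i(x) \imp q_{i+1}) \imp U_i(x)) &
\mbox{if ${\sf Q}_i = \forall$}\\[1ex]
\forall x~(M_i(x) \imp L_i(x))\\
\forall x~(M_i(x) \imp a(x) \imp r_{a(z_i)})\\
\forall x~(L_i(x) \imp M_j(x) \imp r_{z_i \leq z_j})\\
r_\chi \imp r_{\chi'} \imp r_{\chi \wedge \chi'}, \quad
r_\chi \imp r_{\chi \vee \chi'}, \quad
r_{\chi'} \imp r_{\chi \vee \chi'}
\end{array}$$
The formula $\Theta \imp q_0$ has the required form. We show that it
is provable if and only if $\varphi$ is satisfiable. We consider long
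normal proofs, in which an atom is proved by choosing an instance of a
hypothesis that ends with this atom, and proving its premises.

For a word $w = a_1 ... a_l$, let $\Gamma_w$ consist of $\Theta$,
$\First(x_1)$, the atoms $a_p(x_p)$ and the lists
$\Link(x_p, x_{p+1})$ for $p < l$. For positions $p_1, ..., p_i$, let
$$\Gamma_w(p_1, ..., p_i) =
\Gamma_w, \Last(x_l), M_1(x_{p_1}), ..., M_i(x_{p_i})$$
In these contexts, an atom formed with $\First$, $\Last$, a letter or
some $M_j$ is provable only if it belongs to the context.

In $\Gamma_w(p_1, ..., p_m)$, the atom $L_i(x_p)$ is provable exactly
when $p_i \leq p$. Hence $r_\chi$ is provable exactly when $\chi$
holds in $w$ at $p_1, ..., p_m$.

By downward induction on $i$, the atom $q_i$ is provable in
$\Gamma_w(p_1, ..., p_{i-1})$ exactly when
${\sf Q}_i z_i ... {\sf Q}_m z_m~\psi$ holds in $w$ at
$p_1, ..., p_{i-1}$. This is direct if ${\sf Q}_i = \exists$. If
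${\sf Q}_i = \forall$, an induction on $p$ shows that $U_i(x_p)$ is
provable exactly when $\Gamma_w(p_1, ..., p_{i-1}, p') \seq q_{i+1}$
is provable for all $p' \leq p$, and $q_i$ can only come from
$U_i(x_l)$.

Finally, a proof of $\Gamma_w \seq B(x_l)$ comes either from a proof
of $\Gamma_w, \Last(x_l) \seq q_1$, which exists exactly when $w$
satisfies $\varphi$, or from a proof of $\Gamma_{wa} \seq B(x_{l+1})$
for some letter $a$. So this sequent is provable exactly when $w$ is a
prefix of a model of $\varphi$. And $\Theta \seq q_0$ is provable
exactly when $\Gamma_a \seq B(x_1)$ is, for some letter $a$.
\end{proof}

\section{Undecidability}

Eliminating a disjunction puts a disjunction in the interpolant, and
Proposition \ref{finite} is false with this connective. We show that
this obstacle is real: with disjunction, a tuple of five propositions
can store an arbitrary word.

The indices of tuples are taken modulo $5$. For a tuple
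$\overline{A} = (A_0, ..., A_4)$ and $d$ in $\{1,2\}$, let
$\sigma_d(\overline{A})$ be the tuple whose component $j$ is
$$\Big(\bigwedge_{i \notin \{j, j+d\}} A_i\Big) \imp A_j \vee A_{j+d}$$
The ten pairs $\{j, j+d\}$ are distinct: they are the sides and the
diagonals of a pentagon.

\begin{definition}[The frame $K$]
The worlds of $K$ are a root $\rho$, below all the others, and the
pairs $(\alpha, j)$ where $\alpha$ is a word on $\{1,2\}$ and $j$ an
index. The order on pairs is generated by
$$(\alpha d, j) \leq (\alpha, j) \qquad\qquad
(\alpha d, j) \leq (\alpha, j+d)$$
We write $\pi^{\alpha}$ for the tuple of propositions whose component
$j$ is forced exactly at the worlds $\kappa \not\leq (\alpha, j)$.
\end{definition}

\begin{proposition}
\label{words}
In $K$, we have $\sigma_d(\pi^{\alpha}) = \pi^{\alpha d}$. Moreover,
$\pi^{\alpha} = \pi^{\beta}$ only if $\alpha = \beta$.
\end{proposition}

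\begin{proof}
Let $s(\kappa) = \{i~|~\kappa \leq (\alpha, i)\}$. The component $j$
of $\sigma_d(\pi^{\alpha})$ fails at a world exactly when there is,
above it, a world $\kappa$ such that $s(\kappa) = \{j, j+d\}$.

The set $s(\rho)$ has five elements. The set $s(\beta, l)$ is empty if
$\alpha$ is not a prefix of $\beta$. It is $\{l\}$ if $\beta = \alpha$,
and $\{l, l+e\}$ if $\beta = \alpha e$ for a letter $e$. If $\beta$ is
a longer extension of $\alpha$, then $(\beta, l)$ lies below two
distinct worlds of the form $(\alpha e, l')$, so $s(\beta, l)$ contains
two distinct pairs and has at least three elements. Thus
$s(\kappa) = \{j, j+d\}$ exactly when $\kappa = (\alpha d, j)$.

For the second part, $(\alpha, 0)$ is the greatest world at which the
component $0$ of $\pi^{\alpha}$ fails.
\end{proof}

Consider now an instance $(u_1, v_1), ..., (u_n, v_n)$ of Post's
correspondence problem, with non empty words on $\{1,2\}$. For a
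sequence $s = i_1 ... i_m$, we write $u_s = u_{i_1} ... u_{i_m}$ and
$v_s = v_{i_1} ... v_{i_m}$. A {\em solution} is a non empty $s$ such
that $u_s = v_s$. The existence of a solution is undecidable
\cite{Post}.

We use a nullary predicate $q$ and unary predicates $O$, $T$ and $F$.
For each prefix $\alpha$ of one of the words of the instance,
including the empty word $\varepsilon$, we use two tuples $P_\alpha$
and $Q_\alpha$ of five unary predicates. We write
$\overline{A} \equiv \overline{B}$ for the conjunction of the
componentwise equivalences. In the definitions below, the conjunctions
range over all the indices for which the predicates exist.
$$\begin{array}{lcl}
\Eq(x) & = & P_\varepsilon(x) \equiv Q_\varepsilon(x)\\
\Next_i(x,y) & = & O(y) \wedge T(y) \wedge
(P_\varepsilon(y) \equiv P_{u_i}(x)) \wedge
(Q_\varepsilon(y) \equiv Q_{v_i}(x))\\
\Step(x) & = & \bigwedge_{\alpha, d}~
(P_{\alpha d}(x) \equiv \sigma_d(P_\alpha(x))) \wedge
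(Q_{\alpha d}(x) \equiv \sigma_d(Q_\alpha(x)))\\
\Cong(x,y) & = & \bigwedge_{\alpha, \beta, d}~
((P_\alpha(x) \equiv Q_\beta(y)) \imp
(P_{\alpha d}(x) \equiv Q_{\beta d}(y)))\\
J(x,y) & = & (O(x) \imp O(y) \imp \Cong(x,y) \wedge \Cong(y,x))\\
 & & {} \wedge \bigwedge_i~(O(x) \imp (\Next_i(x,y) \imp q) \imp F(y))\\
\Stop & = & \forall x~(T(x) \imp \Eq(x) \imp q)
\end{array}$$
Only $\Step$ contains disjunctions. Note that $\Step(x)$ and
$\Step(y)$ together imply $\Cong(x,y)$.

\begin{definition}[The formul\ae\ $E_1$, $E_2$ and $E_3$]
$$\begin{array}{lcl}
E_1 & = & \Stop \imp (\forall x~(O(x) \imp \Step(x)))\\
 & & {} \imp \big(\bigwedge_i \forall x~(O(x) \imp
(\forall y~(\Next_i(x,y) \imp q)) \imp q)\big)\\
 & & {} \imp \forall x~(O(x) \imp \Eq(x) \imp q)\\[1ex]
E_2 & = & \Stop \imp (\forall x \forall y~J(x,y)) \imp
((\forall y~F(y)) \imp q)\\
 & & {} \imp \forall x~(O(x) \imp \Eq(x) \imp q)\\[1ex]
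E_3 & = & \Stop \imp
((\forall y~((\forall x~J(x,y)) \imp F(y))) \imp q)\\
 & & {} \imp \forall y~((\forall x~J(x,y)) \imp O(y) \imp \Eq(y) \imp q)
\end{array}$$
\end{definition}

\begin{proposition}
\label{solution}
If the instance has a solution, then $E_1$, $E_2$ and $E_3$ are
provable.
\end{proposition}

\begin{proof}
Let $s = i_1 ... i_m$ be a solution. In the three cases, after the
right rules, we have to prove $q$ with hypotheses $O(x_0)$ and
$\Eq(x_0)$ on an eigenvariable $x_0$.

For $a = 1, ..., m$, we introduce an eigenvariable $x_a$ and the
hypothesis $\Next_{i_a}(x_{a-1}, x_a)$, and come back to the goal $q$.
In $E_1$, the third hypothesis does this directly. In $E_2$ and $E_3$,
we first reduce $q$ to $F(x_a)$ for a fresh $x_a$, and then use
$J(x_{a-1}, x_a)$. At the end, we have $O(x_a)$ for all $a$. We also
have $\Cong(x_a, x_b)$ for all $a$ and $b$, from $\Step$ in $E_1$, and
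from $J(x_a, x_b)$ in $E_2$ and $E_3$.

Let $\gamma$ be a prefix of the word $u_s = v_s$. Call $P_\alpha(x_a)$
a {\em $P$-name} of $\gamma$ if $\gamma = u_{i_1} ... u_{i_a} \alpha$,
where $\alpha$ is a prefix of $u_{i_{a+1}}$, or is empty if $a = m$.
Define {\em $Q$-names} in the same way, with the words $v_i$. By the
hypotheses $\Next$, any two $P$-names of $\gamma$ are provably
equivalent, and so are any two $Q$-names.

By induction on $\gamma$, its $P$-names are provably equivalent to its
$Q$-names. For the empty word, this is $\Eq(x_0)$. If $\gamma d$ is a
prefix of $u_s$, then $\gamma$ has names $P_\alpha(x_a)$ and
$Q_\beta(x_b)$ such that $P_{\alpha d}(x_a)$ and $Q_{\beta d}(x_b)$
are names of $\gamma d$, and we use $\Cong(x_a, x_b)$. For
$\gamma = u_s$ we obtain $\Eq(x_m)$. As we have $T(x_m)$, the
hypothesis $\Stop$ gives $q$.
\end{proof}

\begin{proposition}
\label{nosolution}
If the instance has no solution, then none of $E_1$, $E_2$ and $E_3$
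is provable.
\end{proposition}

\begin{proof}
We build a Kripke model with constant domain $\mathbb{N}$. Its worlds
are the pairs $(f, \kappa)$, where $\kappa$ is a world of $K$ and $f$
is a finite partial function from $\mathbb{N}$ to sequences on
$\{1, ..., n\}$. They are ordered componentwise, by extension for $f$.
At $(f, \kappa)$,
\begin{itemize}
\item $q$ is forced if $\kappa \neq \rho$,
\item $O(x)$ is forced if $f(x)$ is defined, and $T(x)$ if it is
defined and non empty,
\item $F(x)$ is forced if $f(x)$ is defined or $\kappa \neq \rho$,
\item a component of $P_\alpha(x)$ is forced if $f(x)$ is defined and
$\kappa$ forces the same component of $\pi^{u_{f(x)} \alpha}$,
\item a component of $Q_\alpha(x)$ is forced if $f(x)$ is defined and
$\kappa$ forces the same component of $\pi^{v_{f(x)} \alpha}$.
\end{itemize}
Above $(f, \kappa)$, the atoms on elements for which $f$ is defined
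depend only on the second coordinate. Hence the quantifier-free
formul\ae\ on these elements are evaluated as in $K$. By Proposition
\ref{words}, $O(x) \imp \Step(x)$ is forced everywhere, and so is the
first conjunct of $J(x,y)$. By the same proposition, if $f(x) = s$,
then $(f, \rho)$ forces $\Eq(x)$ exactly when $u_s = v_s$. As there is
no solution, $\Stop$ is forced everywhere.

Suppose that $f(x)$ is defined and $f(y)$ is not, and extend $f$ to
$f'$ by $f'(y) = f(x)\,i$. The world $(f', \rho)$ forces
$\Next_i(x,y)$ and not $q$. So $(f, \rho)$ does not force
$\Next_i(x,y) \imp q$. This shows that the other conjuncts of $J(x,y)$
are forced everywhere. Since $f$ is always undefined somewhere, it
also shows that the third hypothesis of $E_1$ is forced everywhere.
For the same reason, no world $(f, \rho)$ forces $\forall y~F(y)$, so
the remaining hypotheses of $E_2$ and $E_3$ are forced everywhere.

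Finally, if $f(0)$ is the empty sequence, then $(f, \rho)$ forces
$O(0)$, $\Eq(0)$ and $\forall x~J(x,0)$, but not $q$. So it forces
none of the three formul\ae.
\end{proof}

Conjunctions can be removed from these formul\ae, without creating new
patterns, by distributing $\imp$ and $\forall$ over them and by
currying. Then $E_2$ and $E_3$ are formul\ae\ of minimal logic, and
$E_1$ uses only $\imp$, $\vee$ and $\forall$.

\begin{proposition}[Undecidability]
\label{undecidable}
Provability is undecidable for each of the following classes of closed
formul\ae\ with two variables and predicates of arity at most one:
\begin{enumerate}
\item the formul\ae\ built with $\imp$, $\vee$ and $\forall$ whose
patterns are subwords of ${-}{+}$, which are all guarded,
\item the formul\ae\ of minimal logic whose patterns are subwords of
${-}{-}$ or of ${+}$,
\item the formul\ae\ of minimal logic whose patterns are subwords of
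${+}{-}$.
\end{enumerate}
With one more binary predicate, it is undecidable for the two-variable
guarded fragment in the sense of \cite{ANB}.
\end{proposition}

\begin{proof}
The three classes contain $E_1$, $E_2$ and $E_3$ respectively, and we
apply Propositions \ref{solution} and \ref{nosolution}. For the last
statement, we replace $\forall y~(\Next_i(x,y) \imp q)$ by
$\forall y~(R(x,y) \imp \Next_i(x,y) \imp q)$ in $E_1$, so that every
quantifier has a guard. The proof of Proposition \ref{solution} is
unchanged, and in the model we let $R$ be always true.
\end{proof}

\section{Application to quantifier patterns and modal logic}

Let $\Pi$ be a set of words on $\{+,-\}$ that is closed under deletion
of letters. The {\em class of $\Pi$} consists of the closed formul\ae\
whose patterns all belong to $\Pi$. As constants are allowed, the
universal quantifiers at the head of a formula need not be counted.

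\begin{proposition}[Classification]
\label{classification}
\begin{enumerate}
\item In minimal logic, provability for the class of $\Pi$ is
decidable if and only if $\Pi \subseteq {-}^{*}$ or
$\Pi \subseteq {+}^{*} \cup {-}{+}^{*}$. The same holds for the
formul\ae\ without negative disjunction.
\item In intuitionistic logic, it is decidable if and only if
$\Pi \subseteq {-}^{*}$ or $\Pi \subseteq {+}^{*} \cup \{{-}\}$.
\end{enumerate}
Both statements remain true if we allow only two variables and
predicates of arity at most one.
\end{proposition}

\begin{proof}
We begin with undecidability. If $\Pi \not\subseteq {-}^{*}$, then
$\Pi$ contains the word ${+}$. If moreover
$\Pi \not\subseteq {+}^{*} \cup {-}{+}^{*}$, some word of $\Pi$ has a
sign $-$ that is not in first position, so $\Pi$ contains ${-}{-}$ or
${+}{-}$. If we only know that
$\Pi \not\subseteq {+}^{*} \cup \{{-}\}$, then $\Pi$ contains
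${-}{-}$, ${+}{-}$ or ${-}{+}$. In all cases Proposition
\ref{undecidable} applies.

For decidability, we assume that there is at least one constant.
\begin{itemize}
\item The case ${-}^{*}$ is known \cite{SUZ}. Replace each quantifier
of the formula by a conjunction or a disjunction over the constants.
As the quantifiers are weak, the result implies the formula. A
propositional countermodel of the result is a countermodel of the
formula, with the constants as its domain.

\item In the case ${+}^{*} \cup {-}{+}^{*}$, a weak quantifier is in
the scope of no other quantifier. So it forms a closed block with one
bound variable, and the formula is guarded. In the absence of negative
disjunction, Proposition \ref{decidable} applies.

\item In the case ${+}^{*} \cup \{{-}\}$, each weak quantifier of the
formula $A$ heads a closed subformula $\forall x~C$ or $\exists x~C$,
where $C$ is quantifier-free. Replace each of these occurrences by a
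new nullary predicate $r$, to get a formula $A'$. Let $\psi(x)$ be the
conjunction of the corresponding formul\ae\ $r \imp C$, for $\forall$,
and $C \imp r$, for $\exists$. Under the hypothesis
$\forall x~\psi(x)$, the formula $A$ implies $A'$. Conversely, we can
substitute the subformul\ae\ back for the predicates $r$. So $A$ is
provable if and only if $(\forall x~\psi(x)) \imp A'$ is.

Let $A''$ be obtained by relativizing the quantifiers of $A'$ to
$\psi$, and let $B$ be $(\bigwedge_c \psi(c)) \imp A''$, where $c$
ranges over the constants. If $B$ is provable, so is
$(\forall x~\psi(x)) \imp A'$. If a world forces the $\psi(c)$ and not
$A''$, we keep the worlds above it and restrict each domain to the
elements that satisfy $\psi$ there. This gives a countermodel of
$(\forall x~\psi(x)) \imp A'$. Hence $A$ is provable if and only if
$B$ is. Now $B$ has no weak quantifier, and Mints' theorem
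\cite{Mints} states that provability of such formul\ae, with all
connectives, is decidable.
\end{itemize}
\end{proof}

Our last application concerns intuitionistic modal logic. The standard
translation $A^x$ of a modal formula maps a propositional variable $P$
to $P(x)$, $\Box A$ to $\forall y~(R(x,y) \imp A^y)$ and $\Diamond A$
to $\exists y~(R(x,y) \wedge A^y)$. The logic IK is the set of
formul\ae\ whose translation is provable \cite{Simpson}. We say that
$A$ is a {\em global consequence} of $B_1, ..., B_r$ if
$$(\forall x~B_1^x) \imp ... \imp (\forall x~B_r^x) \imp \forall x~A^x$$
is provable. In the vocabulary of description logics, this is
reasoning with a general terminology.

\begin{proposition}
Global consequence is undecidable in IK. It is decidable for
formul\ae\ without disjunction, even with several modalities and their
converses.
\end{proposition}

\begin{proof}
Standard translations are guarded, so the second part follows from
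Proposition \ref{decidable}.

For the first part, we read the unary predicates of $E_1$ as
propositional variables, and add variables $W$ and $T_1, ..., T_n$. We
ask whether $O \imp \Eq \imp W$ is a global consequence of
$$O \imp \Step \qquad
O \imp \Box (O \imp T_i \imp W) \imp W \qquad
T_i \imp \Eq \imp W$$
$$X \imp \Box (T_i \imp Y) \qquad\qquad
\Diamond (T_i \wedge Y) \imp X$$
where $1 \leq i \leq n$, and $X$ and $Y$ range over the corresponding
components of $P_{u_i}$ and $P_\varepsilon$, and of $Q_{v_i}$ and
$Q_\varepsilon$.

If there is a solution, we argue as in Proposition \ref{solution},
with the successive goals $W(x_a)$ in place of $q$. The second line
gives the equivalences of $\Next_i(x,y)$ from $R(x,y)$ and $T_i(y)$.
If there is no solution, we use the model of Proposition
\ref{nosolution}. We interpret $W(x)$ as $q$, $T_i(y)$ as ``$f(y)$ is
defined and ends with $i$'', and $R(x,y)$ as ``$f(x)$ and $f(y)$ are
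defined and $f(y) = f(x)\,i$ for some $i$''. Where $R(x,y)$ and
$T_i(y)$ are forced, $X(x)$ and $Y(y)$ are equivalent, so the second
line holds. The first line holds, and the conclusion fails, for the
same reasons as before.
\end{proof}

\section*{Conclusion}

Bracketing does not need a bound on the nesting of scopes. It is
enough that each bracket shares boundedly many variables with its
context, and that only finitely many things can be said about them.
Guards provide the first condition, and the absence of negative
disjunction provides the second. Dropping either one leads to
undecidability, and for classes defined by quantifier patterns the
boundary is now known exactly.

We have not treated equality or function symbols. The classical
classification takes both into account, and its intuitionistic
counterpart in this generality remains to be worked out.

\end{document}
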